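\documentclass[aps,pre,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Box counting exponents of atomic and molecular energy spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The box counting exponent $d_0$ of the bound state energies is studied for many-electron Coulomb Hamiltonians with fixed nuclei. It is proved that the value $d_0=1/3$, derived by G\'orski from the Balmer formula, holds for every atom and positive atomic ion, but fails for molecules. If the ionic core is orbitally nondegenerate, then $d_0=3/8$ when its quadrupole moment is nonzero and $d_0=1/3$ otherwise. In particular $d_0=3/8$ for H$_2^+$ and H$_2$ at every bond length. For all neutral or positive systems the lower and upper exponents lie between $1/3$ and $3/7$, and both limits are attained.
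\end{abstract}

\pacs{05.45.Df, 03.65.Ge, 32.30.-r}

\maketitle

Box counting has been applied to quantum energy spectra for some forty years \cite{Cederbaum,WangOng,Saiz,Cummings}. A discrete spectrum has Hausdorff dimension zero, but its box counting exponent $d_0$ can be positive if the levels accumulate. Commenting on the numerical work \cite{Saiz}, G\'orski \cite{Gorski} proved that $d_0=1/(1+a)$ for the sequence $n^{-a}$, and hence $d_0=1/3$ for hydrogen. For such explicit sequences the Minkowski content \cite{Lapidus} and other R\'enyi exponents \cite{Pseudo} are known too. Sakhr and Nieminen \cite{Sakhr} expressed a scale dependent exponent through the level spacing distribution. Aloisio, Carvalho and de Oliveira \cite{Aloisio} found the value $1/3$ for the upper dimensions of spectral measures of generic hydrogen bound states, and suggested that other atoms may behave alike. All these analytical results take the levels, or their spacings, as given. To my knowledge $d_0$ has not been determined for any many-electron atom or for any molecule. In this paper it is derived from the Hamiltonian.

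Consider $N\ge1$ electrons and fixed nuclei with charges $Z_a>0$ at points $X_a$. In Rydberg units
\begin{equation}
H=H_N=\sum_{i=1}^N\Big(-\Delta_i-\sum_a\frac{2Z_a}{|x_i-X_a|}\Big)+\sum_{i<j}\frac{2}{|x_i-x_j|},
\end{equation}
acting on antisymmetric functions of positions and spins. We assume throughout that
\[
z=\sum_aZ_a-N+1>0,
\]
which covers all neutral and positive systems. The \emph{core} is the system $H_{N-1}$, with $H_0=0$ on $\mathbb C$. By the theorems of Zhislin and of Hunziker, van Winter and Zhislin, $E_c=\inf\sigma(H_{N-1})$ is an isolated eigenvalue of $H_{N-1}$ of finite multiplicity, and $\sigma_{\rm ess}(H)=[E_c,\infty)$ \cite{Zhislin,RS}. Let $G$ be the ground state space of the core and $P$ the projection onto it. The functions in $G$ decay exponentially \cite{RS,Agmon}.

The number of levels of $H$ below $E_c$ has hydrogenic leading asymptotics \cite{Vugalter}, but this does not determine $d_0$. Shells of $n^2$ states at energies $-n^{-2}$ give $d_0=1/3$ if each shell is degenerate, and $d_0=3/5$ if the states are spread evenly between the shells. What matters is how the multipoles of the core split a shell. Write $y=(y_1,\dots,y_{N-1})$ for the core electrons and $x=r\omega$, $|\omega|=1$, for the last one. With $P_k$ the Legendre polynomials, put
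\begin{gather}
I_k=\frac{2}{r^{k+1}}\Big[\sum_i|y_i|^kP_k(\hat y_i\cdot\omega)-\sum_aZ_a|X_a|^kP_k(\hat X_a\cdot\omega)\Big],\\
D(\omega)=\sum_{i=1}^3D_i\omega_i=r^2PI_1P,\qquad Q(\omega)=r^3PI_2P .
\end{gather}
The dipole $D$ and the quadrupole $Q$ are Hermitian matrices on $G$ which commute with the spin. Let $G_0\subset G$ be the kernel of the spin raising operator. Its dimension $g$ is the number of spin multiplets in $G$, that is, the orbital degeneracy of the core. If $g=1$, then $D$ and $Q$ are scalars. Moving the origin by $b$ adds $2z\,b\cdot\omega$ to $D$, so for $g=1$ we choose the origin (the centre of charge) such that $D=0$. For an atom the origin is the nucleus.

Let $M(\delta)$ be the number of boxes $[k\delta,(k+1)\delta)$, $k\in\mathbb Z$, which meet the discrete spectrum of $H$. Then
\begin{equation}
d_0=\lim_{\delta\to0}\frac{\ln M(\delta)}{\ln(1/\delta)}
\label{d0}
\end{equation}
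when the limit exists. Below, $c$ and $C$ are positive constants which depend on the system and may change from line to line, and $\cE(T)=\exp(C\sqrt{\ln T})$. This factor grows more slowly than any power of $T$. We prove the following

\medskip
\noindent{\em Theorem:} Let $z>0$ and let $\delta$ be small.
\begin{itemize}
\item[(a)] For every system, $c\,\delta^{-1/3}\le M(\delta)\le C\delta^{-3/7}$.
\item[(b)] If there is one nucleus, then $M(\delta)\le C\delta^{-1/3}\ln(1/\delta)$, so $d_0=1/3$. The logarithm can be omitted if all states in $G$ have the same parity.
\item[(c)] Let $g=1$. If $Q=0$, then $M(\delta)\le C\delta^{-1/3}$, so $d_0=1/3$. If $Q\ne0$, then
\[
\delta^{-3/8}/\cE(1/\delta)\le M(\delta)\le C\delta^{-3/8},\qquad\text{so } d_0=3/8 .
\]
\item[(d)] If $g=2$ and $D_1,D_2,D_3$ do not all commute, then $M(\delta)\ge\delta^{-3/7}/\cE(1/\delta)$, so $d_0=3/7$.
\end{itemize}

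The new exponents have a simple origin. A quadrupole spreads the bulk of the $n$th shell over a width $n^{-6}$, so the mean spacing is $n^{-8}$. If these levels are not too clustered, boxes of size $\delta=n^{-8}$ resolve about $n^3=\delta^{-3/8}$ of them in all shells together. Noncommuting dipoles give the width $n^{-5}$ and the spacing $n^{-7}$. So we must locate the levels to within their mean spacing and then exclude clustering. The second task is arithmetical, and we use Huang's theorem on rational points near surfaces \cite{Huang}. Multipole models of nonpenetrating Rydberg states are classical in spectroscopy \cite{Jungen,Dipole}. Here they are needed with error bounds which are uniform for angular momenta of order $n$.

\medskip
\noindent{\em Proof:} Steps (i)--(iii) give all upper bounds and the lower bound in (a). Steps (iv)--(vii) give the lower bounds in (c) and (d).

\medskip
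{\em (i) Basic estimates.} We write
\[
H-E_c=A+h+I,\qquad A=H_{N-1}-E_c\ge\gamma(1-P),\qquad h=-\Delta_x-2z/r,
\]
where $\gamma>0$ and
\[
I=\sum_i\frac2{|x-y_i|}-\sum_a\frac{2Z_a}{|x-X_a|}+\frac{2z}r .
\]
The eigenvalues of $h$ are $\varepsilon_n=-z^2/n^2$. Put $\rho=(1+|y|^2)^{1/2}$ and $U=1+\sum_i|x-y_i|^{-1}+\sum_a|x-X_a|^{-1}$. Then
\begin{equation}
\Big|I-\sum_{1\le k<s}I_k\Big|\le C\,U\,(\rho/r)^{s+1},\qquad s=1,2,3 .
\label{multi}
\end{equation}
For a charge at a point $b$ with $|b|\le r/2$ this is Taylor's formula. For $|b|>r/2$ each term is bounded separately, using $1<2|b|/r$. By Hardy's inequality, $\|Uv\|\le C(\|v\|+\|\nabla_xv\|)$. For $\Phi\in G$ we have $\rho^j\Phi\in H^1$ for every $j$. Hardy's inequality in $y$ therefore bounds the $L^2(dy)$ norm of $U\rho^j\Phi$ uniformly for large $r$.

For a Schr\"odinger operator $T$ and a bounded real Lipschitz weight $\varpi$ we shall use the standard identity \cite{Agmon}
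\begin{equation}
\langle\varpi u,T\varpi u\rangle={\rm Re}\,\langle\varpi^2u,Tu\rangle+\|\,|\nabla\varpi|\,u\|^2 .
\label{agmon}
\end{equation}

\noindent{\em Lemma 1:} Fix $c_0$ and an integer $s\ge0$. Let $V$ be real, $|V|\le c_0(r^{-1}+r^{-2})$, and $E\le0$. Suppose that $u\in H^1(\mathbb R^3)$ contains only angular momenta $\ge l$ and solves $(-\Delta+V-E)u=f$, with $f,\,r^{-s}f\in L^2$. If $l$ is large, depending on $s$ and $c_0$, then
\begin{equation}
l\,\|r^{-s-1}u\|\le\|\nabla(r^{-s}u)\|\le C\big(l^{-1}\|r^{-s}u\|+l\,\|r^{-s}f\|\big)<\infty .
\label{centr}
\end{equation}

Indeed, let $\varpi=(r+\epsilon)^{-s}$ and $v=\varpi u$. The centrifugal term gives $l\|v/r\|\le\|\nabla v\|$, and (\ref{agmon}) gives
\[
\|\nabla v\|^2\le c_0\|v\|\,\|v/r\|+(c_0+s^2)\|v/r\|^2+\|v\|\,\|\varpi f\| .
\]
For large $l$ the middle term is absorbed on the left, and $\|\nabla v\|\le C(l^{-1}\|v\|+l\|\varpi f\|)$ follows. Let $\epsilon\to0$. Finiteness follows by induction on $s$.

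\medskip
{\em (ii) Comparison with one electron.} Put $\beta=4$ if $D=Q=0$, and $\beta=3$ otherwise. On functions of $x$ with values in $G\otimes\mathbb C^2$ define, with form domain $H^1$,
\[
h_\pm=h+\frac{D(\omega)}{r^2}+w_\pm(r),\qquad
w_\pm=\begin{cases}C_0r^{-2},&r<1,\\ \pm C_0r^{-\beta},&r\ge1.\end{cases}
\]
Let $\cN(\nu)$ and $\cN_\pm(\nu)$ count, with multiplicity, the eigenvalues of $H-E_c$ and of $h_\pm$ below $E=-z^2/\nu^2$. We claim that, for $C_0$ large enough and all $\nu>0$,
\begin{equation}
\cN_+(\nu)\le\cN(\nu)\le\cN_-(\nu)+C .
\label{count}
\end{equation}

For the upper bound we use IMS localization \cite{CFKS}. Take smooth $\chi_0,\chi_1\ge0$ with $\chi_0^2+\chi_1^2=1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Take a smooth $\theta(t)\ge0$ which vanishes exactly for $t\le1/(2\sqrt N)$. For ${\bf x}=(x_1,\dots,x_N)$ and a large $r_*$ put
\[
J_0=\chi_0(|{\bf x}|/r_*),\qquad
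J_i=\chi_1(|{\bf x}|/r_*)\,\frac{\theta(|x_i|/|{\bf x}|)}{\big[\sum_k\theta(|x_k|/|{\bf x}|)^2\big]^{1/2}},\qquad
\Gamma=\sum_{i=0}^N|\nabla J_i|^2 .
\]
For antisymmetric $\Psi$, with $u=J_N\Psi$,
\begin{equation}
\langle\Psi,(H-E_c-E)\Psi\rangle=\langle J_0\Psi,(H-E_c-\Gamma-E)J_0\Psi\rangle+N\langle u,(A+h+I-\Gamma-E)u\rangle .
\label{ims}
\end{equation}
The function $u$ is antisymmetric in the core electrons and is supported in $r\ge r_*/(2\sqrt N)$. We have $\Gamma\le Cr^{-2}$ with $C$ independent of $r_*$. Moreover $\Gamma$ vanishes unless $r\le2r_*$ or $|y|\ge r/(2\sqrt N)$, so that $\Gamma\le C(r_*)\rho^2r^{-4}$. For fixed $x$ in the support of $u$, the operator $T=I-\Gamma$ on the core space thus satisfies, by (\ref{multi}),
\[
T\ge-C/r,\qquad \|TP\|\le Cr^{-2},\qquad PTP=D/r^2+O(r^{-\beta}),
\]
where the first constant does not depend on $r_*$. The terms coupling $P$ and $1-P$ are bounded below by $-Cr^{-4}P-\frac\gamma2(1-P)$. Choosing first $r_*$ and then $C_0$ large, we get
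\[
A+T-2z/r\ge P\,(-2z/r+D/r^2+w_-)\,P .
\]
Hence the last term in (\ref{ims}) is at least $N\langle Pu,(h_--E)Pu\rangle$. The other term is at least the form of $H-E_c-\Gamma$ in a fixed ball with Dirichlet conditions, which has finitely many negative eigenvalues. The min-max principle, applied through the map $\Psi\mapsto(J_0\Psi,Pu)$, gives the upper bound in (\ref{count}).

For the lower bound let $u$ be in the form domain of $h_+$, and let $\chi=\chi_0(r_*\rho/r)$. Since $Au=0$, integration by parts gives
\[
\langle\chi u,(H-E_c-E)\chi u\rangle=\int\Big\{\chi^2|\nabla_xu|^2+\big[\chi^2(I-2z/r-E)+|\nabla_y\chi|^2-\chi\Delta_x\chi\big]|u|^2\Big\} .
\]
The functions $1-\chi^2$, $\nabla\chi$ and $\Delta_x\chi$ are bounded and vanish for $r>r_*\rho$, so they are $O(\rho^4r^{-4})$. For $r\ge r_*/2$ we have $I\ge-C/r$, hence $\chi^2I\le I+C\rho^4r^{-4}$. For $r<r_*/2$ we have $\chi=0$, while the potential in $h_+$ is positive if $C_0$ is large. Therefore the integral is at most $\langle u,(h_+-E)u\rangle$. On the support of $\chi$ we have $|y|<r/2$. The antisymmetrization of $\chi u$ thus consists of $N$ copies with disjoint supports. The min-max principle completes the proof of (\ref{count}).

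For an atom, all cutoffs used here are rotation invariant. So (\ref{count}) also holds with the three operators restricted to the sector where the third component of the total orbital angular momentum is zero. Every eigenvalue of $H$ occurs in this sector.

\medskip
{\em (iii) Quantum defects and the upper bounds.} As in the point dipole model \cite{Dipole}, the variables in $h_\pm$ separate. The radial operators are
\begin{equation}
-\frac{d^2}{dr^2}+\frac{\xi}{r^2}-\frac{2z}r+w_\pm,
\label{radial}
\end{equation}
where $\xi$ runs over the eigenvalues of $L^2+D(\omega)$, and $L$ is the angular momentum of $x$. By min-max we can assign an $l$ to each of these channels so that $|\xi-l(l+1)|\le\|D\|$. There are $O((l+1)^{j-1})$ channels with a given $l$, where $j=2$ in general and $j=1$ in the atomic sector just described.

Let $\Pi_l$ project onto angular momentum $l$. For large $l$, a normalized eigenvector $Y$ with eigenvalue $\xi$ has $\|(1-\Pi_l)Y\|\le C/l$. By parity $\Pi_lD\Pi_l=0$, so $(\xi-l(l+1))\Pi_lY=\Pi_lD(1-\Pi_l)Y$. Hence
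\[
\xi=l(l+1)+O(1/l).
\]
This narrowing is familiar for odd scalar potentials on spheres \cite{Guillemin}.

Now replace $w_\pm$ in (\ref{radial}) by $tw_\pm\pm(1-t)br^{-2}$, with $t,b\in[0,1]$. For large $l$, Lemma 1 applies with $f=0$ to each bound state, multiplied by a spherical harmonic of degree $l$ and divided by $r$. It gives $\langle r^{-4}\rangle\le Cl^{-4}\langle r^{-2}\rangle$, and then $\langle r^{-3}\rangle\le Cl^{-2}\langle r^{-2}\rangle$ by the Schwarz inequality. Thus $|\langle w_\pm\rangle|\le C_1l^{4-2\beta}\langle r^{-2}\rangle$, uniformly in $t$, $b$ and the state. Take $b=C_1l^{4-2\beta}$. By the Hellmann--Feynman formula, each eigenvalue of (\ref{radial}) lies between the corresponding eigenvalues for the potentials $(\xi\pm b)r^{-2}-2z/r$. These are $-z^2/(l_\pm+i)^2$, $i\ge1$, where $l_\pm(l_\pm+1)=\xi\pm b$. So for large $l$ the eigenvalues of (\ref{radial}) are
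\begin{equation}
-\frac{z^2}{(n+O(l^{-\kappa}))^2},\quad n>l,\qquad
\kappa=\begin{cases}2&\text{always},\\3&\text{if }D=0,\\5&\text{if }D=Q=0,\end{cases}
\label{defect}
\end{equation}
uniformly in $n$.

Each of the finitely many remaining channels has $\nu+O(1)$ eigenvalues below $-z^2/\nu^2$. To see this, note that for a large $r_0$ and $r>r_0$ its potential lies between $-2z/(r-r_0)$ and $-2z/(r+r_0)$. These are translated $s$-wave Coulomb potentials. Imposing a Dirichlet condition and discarding a bounded interval changes each count by $O(1)$.

Let $0<t\le1/2$. In $\cN_-(n+1-t)-\cN_+(n+t)$ the channels with $l\ge Ct^{-1/\kappa}$ cancel exactly, by (\ref{defect}). Each other channel contributes $O(1)$. With (\ref{count}) we obtain
\begin{equation}
\cN(n+1-t)-\cN(n+t)\le Ct^{-j/\kappa}.
\label{gap}
\end{equation}
In the same way $\cN(n)\le Cn^3$, and in the full space $\cN(n+\frac12)-\cN(n-\frac12)\ge cn^2-C$. The last bound gives a level in each such window for large $n$. Taking even $n\le c\delta^{-1/3}$, we get the lower bound in (a).

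Now label each level by its $\nu$. The levels with $\nu\ge\delta^{-1/3}$ lie in an interval of length $z^2\delta^{2/3}$ and occupy $O(\delta^{-1/3})$ boxes. For $n\le\delta^{-1/3}$, those with $n\le\nu<n+1$ occupy $O(1+t/(n^3\delta)+t^{-j/\kappa})$ boxes, by (\ref{gap}). Put $\alpha=j/(j+\kappa)$ and $t=\frac12(n^3\delta)^{1-\alpha}$. Counting the levels with $\nu<n_1$ one by one, we find for any integer $n_1\ge1$
\begin{equation}
M(\delta)\le C\Big[n_1^3+\sum_{n_1\le n\le\delta^{-1/3}}(n^3\delta)^{-\alpha}+\delta^{-1/3}\Big].
\end{equation}
In general $\alpha=1/2$, and $n_1\approx\delta^{-1/7}$ gives $C\delta^{-3/7}$. If $D=0$, then $\alpha=2/5$, and $n_1\approx\delta^{-1/8}$ gives $C\delta^{-3/8}$. In the other cases take $n_1=1$. For an atom $\alpha=1/3$, which gives $C\delta^{-1/3}\ln(1/\delta)$. If its core has a definite parity, then $D=0$ and $\alpha=1/4$. If $D=Q=0$, then $\alpha=2/7$. The last two values give $C\delta^{-1/3}$. All upper bounds are proved.

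\medskip
{\em (iv) Levels of high angular momentum.} Put $\Lambda=l+\frac12$. On $G$-valued spherical harmonics of degree $l$ define the Hermitian matrix
\begin{equation}
K_l=\frac i4\sum_{ijk}\epsilon_{ijk}D_iD_jL_k+\Pi_lW\Pi_l,\qquad
W(\omega)=zQ(\omega)+\frac14\Big(3D(\omega)^2-\sum_iD_i^2\Big).
\label{K}
\end{equation}
The entries of $W$ are spherical harmonics of degree two. (A related vector coupling for degenerate atomic cores was discussed in \cite{Zygelman}.)

\smallskip
\noindent{\em Lemma 2:} Let $p=8$ if $D=0$, and $p=7$ otherwise. If $n$ is large, $n/2\le l<n$, and $k$ is an eigenvalue of $K_l$, then $H$ has a discrete eigenvalue
\begin{equation}
E_c+\varepsilon_n+\frac{z^2k}{n^3\Lambda^3}+O(n^{-p}),
\label{level}
\end{equation}
uniformly in $l$ and $k$.
\smallskip

We construct an approximate eigenfunction, beginning with its angular part. Let $S=(L^2-l(l+1))^{-1}(1-\Pi_l)$. On angular momenta $l\pm1$ it equals $(L^2-l(l+1)-2)/(4l(l+1))$. We have $[L^2,\omega_j]=2\omega_j-2\partial_j$, where $\partial$ is the tangential gradient. For $Z_{ij}=\Pi_l\omega_i[L^2,\omega_j]\Pi_l$ this gives, on the range of $\Pi_l$,
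\[
Z_{ij}+Z_{ji}=\Pi_l[\omega_i,[L^2,\omega_j]]\Pi_l=2\Pi_l(\delta_{ij}-\omega_i\omega_j)\Pi_l,\qquad
Z_{ij}-Z_{ji}=-2i\sum_k\epsilon_{ijk}L_k .
\]
It follows that $-4l(l+1)\Pi_l\omega_iS\omega_j\Pi_l=\Pi_l(3\omega_i\omega_j-\delta_{ij})\Pi_l+i\sum_k\epsilon_{ijk}L_k$. In other words,
\begin{equation}
-l(l+1)\,\Pi_lDSD\Pi_l=K_l-z\Pi_lQ\Pi_l .
\label{second}
\end{equation}
Let $K_lY_0=kY_0$, $\|Y_0\|=1$, and put
\[
\eta=\frac{k}{l(l+1)}=O(n^{-1}),\qquad \zeta=\frac{z}{l(l+1)},\qquad Y_i=(-SD)^iY_0,\qquad Y=\sum_{i=0}^3Y_i+\eta SY_1 .
\]
Here $\|Y_i\|=O(n^{-i})$, and $\Pi_lDY_0=\Pi_lDY_2=0$ by parity. From (\ref{second}),
\begin{equation}
(L^2+D-l(l+1)-\eta)Y=\Pi_lDY_1-\eta Y_0+O(n^{-3})=-\zeta\Pi_lQY_0+O(n^{-3}).
\label{ang}
\end{equation}
If $D=0$, then $Y=Y_0$, $\eta=O(n^{-2})$, and (\ref{ang}) has no error term.

All functions of $x$ below contain only angular momenta $l+O(1)$. Write $u\in\cO(n^{-q})$ if $\|r^{-s}u\|+\|\nabla(r^{-s}u)\|=O(n^{-q-2s})$ for each fixed integer $s\ge0$. By Lemma 1, normalized states in the $n$th shell of $h$ are in $\cO(1)$. The rest of $\sigma(h)$ is at distance at least $cn^{-3}$ from $\varepsilon_n$. So Lemma 1 and induction on $s$ also show that the reduced resolvent satisfies
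\begin{equation}
f\in\cO(n^{-q}),\quad f\perp\ker(h-\varepsilon_n)\quad\Longrightarrow\quad(h-\varepsilon_n)^{-1}f\in\cO(n^{3-q}).
\label{res}
\end{equation}
Let $R=R_{nl}$ be the normalized radial function, and $h_l$ the radial part of $h$. We use the exact formulae \cite{Bethe,Pasternack}
\begin{equation}
\langle r^{-2}\rangle=\frac{z^2}{n^3\Lambda},\qquad\langle r^{-3}\rangle=\zeta\langle r^{-2}\rangle,\qquad\int_0^\infty R_{nl}\,r^{-3}R_{n,l\pm2}\,r^2dr=0,
\label{exact}
\end{equation}
the last one whenever $R_{n,l\pm2}$ exists. Put
\[
\lambda=\eta\langle r^{-2}\rangle,\qquad R_1=-(h_l-\varepsilon_n)^{-1}(r^{-2}-\langle r^{-2}\rangle)R,\qquad\tilde R=R+\eta R_1 .
\]
By (\ref{res}), $R_1Y_0\in\cO(n^{-1})$. Replacing $Y_0$ by $Y$ does not affect such bounds. Also
\[
(h_l+\eta r^{-2}-\varepsilon_n-\lambda)\tilde R=\eta^2(r^{-2}-\langle r^{-2}\rangle)R_1,
\]
which has norm $O(\eta^2n^{-5})$. With $h_{\rm eff}=h+D/r^2+Q/r^3$ and (\ref{ang}) we get, in norm,
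\[
(h_{\rm eff}-\varepsilon_n-\lambda)\tilde RY=f+O(n^{-p}),\qquad f=R\,(r^{-3}Q-\zeta r^{-2}\Pi_lQ)Y_0\in\cO(n^{-6}).
\]
The function $f$ contains angular momenta $l$ and $l\pm2$, and (\ref{exact}) says that it is orthogonal to the $n$th shell. Put $\phi=\tilde RY-(h-\varepsilon_n)^{-1}f$. The subtracted term is in $\cO(n^{-3})$, and $D/r^2+Q/r^3-\lambda$ maps it to a function of norm $O(n^{-p})$. Therefore
\begin{equation}
\phi\in\cO(1),\qquad\|\phi\|\to1,\qquad\|(h_{\rm eff}-\varepsilon_n-\lambda)\phi\|=O(n^{-p}).
\label{one}
\end{equation}

Next we polarize the core. Regard $\phi$, times a fixed spinor, as a function of $(y,x)$, and let $F=(1-P)(I_1+I_2)\phi$. Then $\|\rho^jr^{-s}F\|=O(n^{-4-2s})$ for all $j,s$. On angular momenta $\ge n/3$, for fixed $s$ and large $n$,
\[
h-s^2r^{-2}\ge-\tfrac12\Delta_x-Cn^{-2}.
\]
So $A+h-\varepsilon_n\ge\gamma/2$ on this part of the range of $1-P$, and we can define $\Theta=-(A+h-\varepsilon_n)^{-1}F$ there. Apply (\ref{agmon}) with $\varpi=\min(\rho,1/\epsilon)^j(r+\epsilon)^{-s}$ and $v=\varpi\Theta$:
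\[
\tfrac\gamma2\|v\|^2+\tfrac12\|\nabla_xv\|^2\le\gamma\|Pv\|^2+\|v\|\,\|\varpi F\|+j^2\|\rho^{j-1}r^{-s}\Theta\|^2 .
\]
For $j=0$ the first and last terms on the right are absent. For $j\ge1$, $\|Pv\|\le C\|r^{-s}\Theta\|$ because of the decay of the states in $G$. Induction on $j$, with $\epsilon\to0$, gives
\begin{equation}
\|\rho^jr^{-s}\Theta\|+\|\nabla_x(\rho^jr^{-s}\Theta)\|=O(n^{-4-2s}).
\label{theta}
\end{equation}
For $\Psi=\phi+\Theta$ we have the identity
\[
(H-E_c-\varepsilon_n-\lambda)\Psi=(h_{\rm eff}-\varepsilon_n-\lambda)\phi+(I-I_1-I_2)\phi+(I-\lambda)\Theta .
\]
The last two terms are $O(n^{-8})$ by (\ref{multi}) with $s=3$ and $s=1$, Hardy's inequality in $x$, (\ref{one}) and (\ref{theta}).

Finally we antisymmetrize. The part of $\Psi$ in $|y|\ge r$ has norm at most $\|\rho\Psi/r\|=O(n^{-2})$. The region $|y|<r$ and its images under the exchanges $x\leftrightarrow y_i$ are disjoint. Hence the norm of the antisymmetric projection of $\Psi$ tends to $N^{-1/2}$. This projection commutes with $H$, so $\sigma(H)$ has a point within $O(n^{-p})$ of $E_c+\varepsilon_n+\lambda$. That point is below $E_c$. Since $l(l+1)=\Lambda^2-\frac14$, Lemma 2 follows.

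\medskip
{\em (v) Eigenvalues of $K_l$.} Let $m$ be an integer and $\tau=m/\Lambda$. We use the Wigner--Eckart formula
\begin{equation}
\Pi_l(\omega_i\omega_j-\tfrac13\delta_{ij})\Pi_l=-\frac{L_iL_j+L_jL_i-\frac23l(l+1)\delta_{ij}}{4(\Lambda^2-1)} .
\label{WE}
\end{equation}

In case (c) write $Q=\sum q_i\omega_i^2\ne0$ in principal axes, with $\sum q_i=0$ and $|q_3|$ maximal. By (\ref{WE}), $K_l=-zq_3T/(2(\Lambda^2-1))$, where $T$ is the asymmetric top
\[
T=\tfrac32L_3^2-\tfrac12L^2+\tfrac b2(L_+^2+L_-^2),\qquad b=\frac{q_1-q_2}{2q_3}\in[-\tfrac12,\tfrac12].
\]
If $|\mu|/\Lambda$ stays away from $1$, then
\[
\langle l,\mu+1|L_+^2|l,\mu-1\rangle=\big[(l(l+1)-\mu^2)^2-\mu^2\big]^{1/2}=\Lambda^2-\mu^2+O(1).
\]
Identify $|l,\mu\rangle$ with $e^{i\mu\theta}$. In this range the three nonzero diagonals of $T$ then agree, up to $O(1)$, with those of the operator
\[
T'=-\partial_\theta(1-v)\partial_\theta+\Lambda^2v,\qquad v(\theta)=-\tfrac12+b\cos2\theta\in[-1,0],
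\]
on the circle. For $e$ in a compact subset of $(0,1)$ put
\[
\pi_e=\Big(\frac{e-v}{1-v}\Big)^{1/2}\in(0,1),\qquad a_e=[(1-v)\pi_e]^{-1/2},\qquad u=a_e\exp\Big(i\Lambda\int_0^\theta\pi_e\Big).
\]
Direct differentiation gives $|(T'-\Lambda^2e)u|=|((1-v)a_e')'|=O(1)$. The function $u$ is periodic if
\begin{equation}
\tau=\frac1{2\pi}\int_0^{2\pi}\pi_e\,d\theta .
\label{BS}
\end{equation}
Fix $c_1$ with $\max\pi_e<c_1<1$. By integration by parts, the Fourier coefficients of $u$ with $|\mu|>c_1\Lambda$ decay faster than any power of $|\mu|$, uniformly in $\Lambda$. They can be discarded. So $T$ has an eigenvalue $\Lambda^2e+O(1)$.

The right side of (\ref{BS}) has a positive derivative in $e\in(0,1)$. It defines a smooth function $e(\tau)$ on a bounded interval. The function $f(\tau)=e(\tau)^{-1/3}$ is positive, has $f'<0$, and is unbounded. Thus it is not affine, and there is a $\tau_0$ with $f''(\tau_0)\ne0$. For $\tau$ near $\tau_0$, Lemma 2 yields the levels
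\begin{equation}
E_c+\varepsilon_n-\frac{z^3q_3}{2n^3}\,{\cal F}^{-3}+O(n^{-8}),\qquad{\cal F}=\Lambda f(\tau).
\label{levc}
\end{equation}

In case (d) we restrict $K_l$ to $G_0$-valued functions. Complex conjugation preserves $G_0$, so in a real basis the $D_i$ are real symmetric $2\times2$ matrices. The matrices $i[D_i,D_j]$ are then real multiples of the Pauli matrix $\sigma_2$, not all zero. After a rotation of the axes,
\[
K_l=B\sigma_2L_3+\Pi_lW\Pi_l,\qquad B>0 .
\]
Let $e_\pm$ be unit vectors with $\sigma_2e_\pm=\pm e_\pm$, and put $w=\langle e_+,We_+\rangle$. By (\ref{WE}), $\Pi_lW\Pi_l$ changes $L_3$ by at most $2$, and
\[
\langle l,\mu+j|w|l,\mu\rangle=w_j(\mu/\Lambda)+O(1/l),\qquad|j|\le2,
\]
locally uniformly for $|\mu|/\Lambda<1$. The $w_j$ are smooth and $w_0$ is real. Let $\tau$ be near $\tau_0=1/2$, and let $c_\mu$ be the Fourier coefficients of
\[
\exp\Big(-\sum_{0<|j|\le2}\frac{w_j(\tau)}{Bj}e^{ij\theta}\Big).
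\]
They decay rapidly and satisfy $B\mu c_\mu+\sum_{j\ne0}w_j(\tau)c_{\mu-j}=0$. Hence $u=\sum_{|\mu|\le\sqrt l}c_\mu|l,m+\mu\rangle$, whose norm is of order one, satisfies
\[
(K_l-Bm-w_0(\tau))\,ue_+=u'e_-+O(1/l),
\]
where $u'=\Pi_l\langle e_-,We_+\rangle u$. Both $\|u'\|$ and $\|(L_3-m)u'\|$ are bounded. Adding $u'e_-/(2Bm)$ to $ue_+$ therefore reduces the right side to $O(1/l)$. So $K_l$ has an eigenvalue $Bm+w_0(\tau)+O(1/l)$. Lemma 2 and Taylor's formula yield the levels
\begin{equation}
E_c+\varepsilon_n+\frac{z^2B}{n^3}\,{\cal F}^{-2}+O(n^{-7}),\qquad{\cal F}=\Lambda\tau^{-1/2}-\frac{w_0(\tau)}{2B}\,\tau^{-3/2}.
\label{levd}
\end{equation}

\medskip
{\em (vi) Absence of clustering.} Both (\ref{levc}) and (\ref{levd}) are covered by the next statement.

\smallskip
\noindent{\em Lemma 3:} Let $f,f_1$ be real and smooth near $\tau_0$, with $f$, $f'$ and $f''$ nonzero at $\tau_0$. Let $\vartheta>0$ be small enough. Consider the values of ${\cal F}=\Lambda f(m/\Lambda)+f_1(m/\Lambda)$ for
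\[
\Lambda\in\mathbb Z+\tfrac12,\quad m\in\mathbb Z,\quad(1-\vartheta)n\le\Lambda\le n,\quad|m/\Lambda-\tau_0|\le\vartheta .
\]
For each fixed $K>0$ and large $n$, at least $n^2/\cE(n)$ of these values are at mutual distances $\ge K/n$.
\smallskip

We need Theorem 1 of Huang \cite{Huang} for a graph in $\mathbb R^3$. It states that if $\psi$ is smooth near a closed disc $\Omega\subset\mathbb R^2$, with nonvanishing Hessian determinant, then for $T\ge2$ and $\epsilon>0$
\begin{equation}
\#\{(j,{\bf k})\in\mathbb Z\times\mathbb Z^2:\ 1\le j\le T,\ {\bf k}/j\in\Omega,\ \dist(j\psi({\bf k}/j),\mathbb Z)\le\epsilon\}\le C\epsilon T^3+T^2\cE(T).
\label{huang}
\end{equation}
(For $\epsilon\ge1/2$ this is trivial.) Huang applied it to a four-variable inequality of Robert and Sargos \cite{Robert}, which resembles the one below. To allow for the term $f_1$ we repeat one duality step of his proof.

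There are between $cn^2$ and $Cn^2$ points $(\Lambda,m)$. It suffices to show that at most $n^2\cE(n)$ pairs of them satisfy
\begin{equation}
|{\cal F}(\Lambda,m)-{\cal F}(\Lambda',m')|\le K/n .
\label{pairs}
\end{equation}
Indeed, by the Schwarz inequality the values then occupy at least $cn^2/\cE(n)$ boxes of size $K/n$, and we keep every second occupied box.

Put $q=2\Lambda'$, ${\bf a}=(2\Lambda,2m)$ and $(s,t)={\bf a}/q$. Dividing (\ref{pairs}) by $\Lambda'$ and solving for $m'/\Lambda'$, we get
\begin{equation}
2m'=q\varphi({\bf a}/q)+\varphi_1({\bf a}/q)+O(1/n),
\label{near}
\end{equation}
where
\[
\varphi(s,t)=f^{-1}\big(sf(t/s)\big),\qquad\varphi_1=2\,\frac{f_1(t/s)-f_1(\varphi)}{f'(\varphi)} .
\]
In particular $(q,{\bf a})$ determines the pair. The Hessian determinant of $\varphi$ at $(1,\tau_0)$ is $-f^2f''^2/f'^4\ne0$. So $\nabla\varphi$ is locally a diffeomorphism. Its local Legendre transform $\psi$, defined by $\psi(\nabla\varphi(\xi))=\xi\cdot\nabla\varphi(\xi)-\varphi(\xi)$, has the inverse Hessian. Hence (\ref{huang}) holds for $\psi$ on a small disc $\Omega$ centred at $\nabla\varphi(1,\tau_0)$.

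Choose a smooth $\chi\ge0$, equal to $1$ near $(1,\tau_0)$, whose support is small and is mapped by $\nabla\varphi$ into the interior of $\Omega$. Choose a smooth $\tilde\chi\ge0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. For small $\vartheta$, $\tilde\chi(q/n)\chi({\bf a}/q)=1$ for all our pairs. Write ${\rm e}(t)=e^{2\pi it}$. Majorizing the condition (\ref{near}) by a Fej\'er kernel of order $J\approx cn\le n$, we bound the number of pairs by
\[
Cn^2+\frac Cn\sum_{j=1}^J\Big|\sum_{q,{\bf a}}\tilde\chi(q/n)\,\chi({\bf a}/q)\,{\rm e}\big(jq\varphi({\bf a}/q)+j\varphi_1({\bf a}/q)\big)\Big| .
\]
Poisson summation turns the sum over ${\bf a}\in\mathbb Z^2$ into the sum over ${\bf k}\in\mathbb Z^2$ of
\[
q^2\int\chi(\xi)\,{\rm e}\big(jq\,[\varphi(\xi)+\varphi_1(\xi)/q-{\bf u}\cdot\xi]\big)\,d\xi,\qquad{\bf u}={\bf k}/j .
\]
For ${\bf u}\notin\Omega$, integration by parts bounds this by $Cq^{-2}(j+|{\bf k}|)^{-4}$, which is negligible. For ${\bf u}\in\Omega$ the bracket has one nondegenerate critical point, depending smoothly on $({\bf u},1/q)$. Its critical value has the form $-\psi({\bf u})+c_1({\bf u})/q+c_2({\bf u},1/q)/q^2$, with real smooth $c_1,c_2$. Stationary phase \cite{Hormander} gives
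\[
\frac qj\,b({\bf u})\,{\rm e}\big(-jq\psi({\bf u})+jc_1({\bf u})+jc_2({\bf u},1/q)/q\big)+O(1/j),
\]
with $b$ bounded. There are $O(j^2)$ such ${\bf k}$, so the errors contribute $O(n^2)$ to the number of pairs. Since $j\le n$, the $i$th derivative in $q$ of $q\tilde\chi(q/n){\rm e}(jc_2/q)$ is $O(n^{1-i})$. Summing by parts twice in $q$, we are left with the bound
\[
Cn^2+Cn\sum_{j\le J}\frac1j\sum_{{\bf k}/j\in\Omega}\big[1+n\dist(j\psi({\bf k}/j),\mathbb Z)\big]^{-2}.
\]
Apply (\ref{huang}) with $T\le2n$ and $\epsilon=2^i/n$, $i\ge0$. Its right side is at most $2^iT^2\cE(n)$, and these terms carry weights $O(4^{-i})$. So the range $T/2\le j\le T$ contributes at most $T\cE(n)$ to the double sum. Summation over dyadic $T$ gives $n^2\cE(n)$ pairs, and Lemma 3 is proved.

\medskip
{\em (vii) The lower bounds.} In (\ref{levc}) and (\ref{levd}), ${\cal F}$ is of order $n$. Values of ${\cal F}$ at distance $\ge K/n$ thus give main terms at distance $\ge cKn^{-p}$, with $p=8$ and $p=7$ respectively. Fix $K$ so large that this exceeds twice the error term by more than $n^{-p}$. Then Lemma 3 provides $n^2/\cE(n)$ eigenvalues of $H$ at mutual distances greater than $n^{-p}$. They lie within $O(n^{-5})$ of $E_c+\varepsilon_n$, so different shells are at least $cn^{-3}$ apart. Summing over $\frac12\delta^{-1/p}\le n\le\delta^{-1/p}$, we get
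\[
M(\delta)\ge\delta^{-3/p}/\cE(1/\delta).
\]
This completes the proof of the Theorem.

\medskip
The Theorem classifies all systems with at most three electrons. Their cores have at most two electrons, hence a unique positive spatial ground state, and $g=1$. For H$_2^+$, and for any other one-electron molecule with two or more distinct collinear nuclei, $Q$ is the nonzero quadrupole of the nuclei. So $d_0=3/8$. For four equal nuclei at the vertices of a regular tetrahedron and $N\le3$, symmetry gives $Q=0$ and $d_0=1/3$.

For H$_2$ the core electron screens the nuclear quadrupole, and we must check that it never cancels it. Let the bond length be $2b>0$. Let $y_\parallel$ and $y_\perp$ be Cartesian coordinates of the core electron along and across the axis. In the ground state of H$_2^+$,
\[
Q(\omega)=2\big(\langle y_\parallel^2-y_\perp^2\rangle-2b^2\big)P_2(\omega_\parallel).
\]
Consider the closed convex cone in $L^2$ generated by isotropic Gaussians centred on the segment between the nuclei. It is preserved by the heat semigroup and by multiplication by such Gaussians. The nuclear attraction is an increasing limit of bounded positive mixtures of such Gaussians, because $|y|^{-1}=\pi^{-1/2}\int_0^\infty e^{-t|y|^2}t^{-1/2}dt$. By the Trotter formula and strong resolvent convergence, $e^{-tH_1}$ preserves the cone. Letting $t\to\infty$, we see that the ground state belongs to it. The square of a finite positive sum of these Gaussians is again such a sum. Therefore
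\[
\langle\cos ky_\parallel\rangle\ge\cos(kb)\,\langle\cos ky_\perp\rangle,\qquad|k|b\le\pi,
\]
for these sums, and by continuity for the whole cone. The terms of order $k^2$ give $\langle y_\parallel^2-y_\perp^2\rangle\le b^2$ in the ground state. Hence $Q\ne0$, and $d_0=3/8$ for H$_2$ at every bond length. At $b=0$ the system is helium and the exponent drops to $1/3$.

Case (d) also occurs, so the upper exponent in (a) is sharp. Take $N=4$ and three nuclei of charge $Z$ at the vertices of an equilateral triangle of circumradius $b/Z$. After rescaling lengths by $Z$, the operator $Z^{-2}H_3$ describes three electrons with repulsion $2/(Z|y_i-y_j|)$ around unit charges at distance $b$ from the centre. For large $b$ the one-electron operator has exactly three eigenvalues below $-1/2$, and their spectral subspace approaches the span of the three hydrogen ground states $\phi_a$ \cite{Morgan}. By the threefold symmetry its eigenfunctions are
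\[
u_j=3^{-1/2}\sum_{a=0}^2e^{2\pi ija/3}\phi_a+o(1),\qquad j=0,\pm1 .
\]
Here $u_0$ is the simple ground state, and $u_{\pm1}$ are complex conjugates with a common energy. Identity (\ref{agmon}), with $\varpi$ the truncated distance to the nearest nucleus, gives $\frac12\|\varpi u_j\|^2\le1+6\|\varpi u_j\|$. So this norm is bounded as $b\to\infty$. Let $\upsilon$ be the complex coordinate in the plane of the nuclei, equal to $be^{2\pi ia/3}$ at the $a$th one. Then $\langle u_{-1},\upsilon u_1\rangle=b+o(b)$, while the other matrix elements of $\upsilon$ between the $u_{\pm1}$ vanish by symmetry.

Fix a large $b$. Without repulsion, $G$ consists of the two doublets $u_0^2u_{\pm1}$. On $G_0$ the matrix $D_1+iD_2$ is nonzero and nilpotent, so $D_1$ and $D_2$ do not commute. For large finite $Z$ the two doublets remain lowest. They carry different characters of the rotation and are exchanged by complex conjugation, so they remain degenerate. Their rescaled dipole matrices converge as $Z\to\infty$, since the states converge and decay uniformly. Thus $g=2$ and $d_0=3/7$ for all large $Z$.

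Finally, the Theorem also limits the exponents obtained by giving the levels arbitrary probability weights, as in \cite{Gorski,Aloisio}. For box probabilities $p_i$ and $0<q<1$, H\"older's inequality gives $\sum_ip_i^q\le M(\delta)^{1-q}$. So the upper R\'enyi exponents $d_q$ are at most $1/3$ for every atom, which extends the hydrogen bound of \cite{Aloisio}, and at most $3/7$ for every molecule. For molecules with $g\ge3$, or with $g=2$ and commuting dipoles, only bounds have been proved here, and the existence of the limit (\ref{d0}) remains open in general.

\end{document}
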